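\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{\mathsf{S}}
\DeclareMathOperator{\BP}{\mathsf{BP}}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[BP decompositions and unique factorization]{Billey--Postnikov decompositions in Coxeter groups and unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Gaetz and Gao: in any Coxeter group, the sets of generators along which a given element has a Billey--Postnikov decomposition are closed under union and intersection. The result also holds relative to an arbitrary parabolic subgroup, so it applies to Schubert varieties in all Kac--Moody partial flag varieties. We then prove a theorem of Jordan--H\"older type. Any two unrefinable iterated decompositions of an element have the same number of factors, and they have the same factors apart from longest coset representatives of finite Coxeter groups.
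\end{abstract}

\maketitle

\section{Introduction}

Fix a Coxeter system $(W,S)$, with length function $\ell$, Bruhat order $\leq$, and identity $e$. The \emph{support} $\supp(w)$ of $w\in W$ is the set of generators in a reduced word for $w$. Our questions about $w$ involve only the subgroup generated by its support, so we may assume that $S$ is finite. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, and let $W^J$ be the set of shortest representatives of the cosets in $W/W_J$. Each $w$ factors uniquely as $w=w^Jw_J$ with $w^J\in W^J$ and $w_J\in W_J$. The Poincar\'e polynomial of $w\in W^I$ relative to $I$ is
$$P^I_w(q)=\sum_{x\leq w,\ x\in W^I}q^{\ell(x)}.$$
For $I\subseteq J\subseteq S$, the factorization $w=w^Jw_J$ is a \emph{Billey--Postnikov (BP) decomposition} relative to $I$ if
$$P^I_w(q)=P^J_{w^J}(q)\cdot P^I_{w_J}(q).$$
We write $\BP^I(w)$ for the family of all such $J$, and $\BP(w)$ when $I=\emptyset$.

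These decompositions describe the fibre bundle structures of Schubert varieties. If $W$ is the Weyl group of a Kac--Moody group $G$, then $w\in W^I$ indexes a Schubert variety $X^I(w)\subseteq G/P_I$. Richmond and Slofstra show that $J\in\BP^I(w)$ if and only if the projection $X^I(w)\to X^J(w^J)$ is Zariski-locally trivial with fibre $X^I(w_J)$ \cite[Theorem 3.3]{RS16}. BP decompositions first arose in the study of rationally smooth elements. They have been used to describe these elements in finite Weyl groups \cite{BP05,OY10,RS16}, in affine type $A$ \cite{BC12,RS18}, and in Coxeter groups avoiding certain triangle groups \cite{RS14}. See \cite{OR26} for a survey.

Most of this work constructs one BP decomposition of a special element. Gaetz and Gao \cite{GG25} study the whole family $\BP(w)$ for an arbitrary element. For finite Weyl groups they characterize it by root patterns, extending a type $A$ result of Alland and Richmond \cite{AR18}, and they deduce that it is closed under union and intersection. Their argument uses the classification of root systems and computer checks. They conjecture that $\BP(w)$ is closed under union and intersection in every Coxeter group \cite[Conjecture 1.3]{GG25}, and they prove this in rank at most three. Their conjecture is the case $I=\emptyset$ of our first theorem.

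\begin{theorem}\label{T:lattice}
Let $(W,S)$ be any Coxeter system, let $I\subseteq S$, and let $w\in W^I$. If $J,K\in\BP^I(w)$, then $J\cap K$ and $J\cup K$ belong to $\BP^I(w)$. In particular, $\BP^I(w)$ is a distributive lattice.
\end{theorem}

The group $W_I$ is allowed to be infinite. Our second theorem concerns the factors obtained by decomposing $w$ as far as possible. An element $v\in W^J$ is \emph{maximal} relative to $J$ if $W_{\supp(v)}$ is finite and $v$ is the longest element of $W_{\supp(v)}\cap W^J$.

\begin{defn}
Let $w\in W^I$, and let $I=J_0\subsetneq J_1\subsetneq\cdots\subsetneq J_m=I\cup\supp(w)$ be a chain in $\BP^I(w)$ which cannot be refined. The associated \emph{prime factorization} is
$$w=v_m\cdots v_2v_1,\qquad v_i=(w_{J_i})^{J_{i-1}}.$$
The set $C_i=J_i\setminus J_{i-1}$ is the \emph{block} of $v_i$. We call the factor $v_i$ maximal if it is maximal relative to $J_{i-1}$.
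\end{defn}

\begin{theorem}\label{T:unique}
Let $(W,S)$ be any Coxeter system, and let $w\in W^I$.
\begin{enumerate}
\item All prime factorizations of $w$ have the same set of blocks. The orders $C_1,\ldots,C_m$ in which the blocks can occur are the linear extensions of a partial order.
\item If the factor with block $C$ is not maximal in one prime factorization, then it is the same element of $W$ in every prime factorization. Otherwise $|C|=1$.
\item Any two prime factorizations are connected by a sequence of moves on two neighbouring factors. A move either interchanges two factors whose supports are disjoint and commute, or replaces two maximal factors whose product is maximal by two other maximal factors with the same product.
\end{enumerate}
\end{theorem}

Maximal factors must be excepted in part (2), as the relation $(st)(s)=(ts)(t)$ in type $A_2$ shows. Canonical forms were known for some special elements. Palindromic elements of groups with no commuting generators are treated in \cite[Corollary 3.7]{RS14}. Staircase diagrams \cite{RS17} treat elements with singleton blocks and with maximal or nearly maximal factors. For finite Weyl groups and $I=\emptyset$, the partial order in part (1) is the BP poset of \cite{GG25}. To our knowledge, parts (2) and (3) are new for general elements even in finite type.

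The proofs start from the criterion of Richmond and Slofstra \cite[Lemma 2.2]{RS14}, which decides whether a Poincar\'e polynomial factors by comparing the support of one parabolic factor with the descent set of the other. They use it to split off the factors of a palindromic element one at a time. We restate the criterion in terms of the linear span of a set of inversions, and apply it to two decompositions at once. This lets us split off a factor of $w$ while keeping both decompositions. When nothing more can be split off, the problem takes place in a finite parabolic subgroup. The argument uses no classification and no computer calculation.

\subsection{Organization}
Section \ref{S:background} sets up notation and gives the criteria for a BP decomposition. Section \ref{S:exchange} states the exchange theorem, which is our main technical result, and derives Theorems \ref{T:lattice} and \ref{T:unique} and some applications. Section \ref{S:patterns} shows that the pattern criterion of \cite{GG25} fails in infinite groups and gives a replacement. Section \ref{S:reduction} develops the inductive step, and Section \ref{S:proof} proves the exchange theorem.

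\section{Background and terminology}\label{S:background}

Our general reference is \cite{BB05}. A product $xy$ is \emph{reduced} if $\ell(xy)=\ell(x)+\ell(y)$. Let $m_{st}$ be the order of $st$. Generators $s,t$ are \emph{adjacent} if $m_{st}\geq3$, and connectedness of subsets of $S$ refers to this relation. Two subsets of $S$ are \emph{separated} if they are disjoint and no element of one is adjacent to an element of the other.

Let $V$ be the geometric representation of $W$, with basis $\{\alpha_s\}_{s\in S}$ and invariant form $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the set of roots $w\alpha_s$. Put $V_J=\Span\{\alpha_s: s\in J\}$. Then $\Phi_J=\Phi\cap V_J$ is the root system of $W_J$. The \emph{inversion set} of $w$ is
$$N(w)=\{\beta\in\Phi^+ : w\beta\in\Phi^-\}.$$
We use the following standard facts.
\begin{itemize}
\item[(R1)] The set $N(w)$ has $\ell(w)$ elements and determines $w$. If $w=xy$ is reduced, then $N(w)=N(y)\sqcup y^{-1}N(x)$.
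\item[(R2)] We have $N(w_J)=N(w)\cap\Phi_J$. Thus $w\in W^J$ if and only if $N(w)\cap\Phi_J=\emptyset$.
\item[(R3)] For $s\notin J$, the action of $W_J$ does not change the coefficient of $\alpha_s$. Thus $W_J$ permutes $\Phi^+\setminus\Phi_J$.
\item[(R4)] The set $N(w)$ spans $V_{\supp(w)}$.
\item[(R5)] If a combination of positive roots with positive coefficients lies in $V_J$, then each of these roots lies in $\Phi_J$. If the combination is $\alpha_s$, then each of them equals $\alpha_s$.
\end{itemize}
More explicitly, if $y=s_1\cdots s_k$ is a reduced word, then $N(y)$ consists of the roots $\gamma_j=s_k\cdots s_{j+1}\alpha_{s_j}$. The rightmost occurrences of the letters give a triangular family of roots, which proves (R4). For $s\notin\supp(y)$, a telescoping sum gives
\begin{equation}\label{E:telescope}
s_k\cdots s_i\,\alpha_s=\alpha_s+\sum_{j=i}^k c_j\gamma_j,\qquad c_j=-2(\alpha_s,\alpha_{s_j})\geq0.
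\end{equation}
Here $c_j>0$ exactly when $s$ is adjacent to $s_j$.

Let $w\in W^I$ and $I\subseteq J$. Multiplication is a length-additive injection
$$([e,w^J]\cap W^J)\times([e,w_J]\cap W^I)\longrightarrow[e,w]\cap W^I.$$
Hence, coefficient by coefficient,
\begin{equation}\label{E:inequality}
P^I_w\geq P^J_{w^J}\cdot P^I_{w_J}.
\end{equation}
Since $y\mapsto y^J$ preserves Bruhat order, equality holds if and only if $y_J\leq w_J$ for all $y\in[e,w]\cap W^I$. Note that this depends only on $I\cap\supp(w)$ and $J\cap\supp(w)$.

For $u\in W^I$, define
$$D_L^I(u)=\{s\in S : u^{-1}\alpha_s\in\Phi^-\cup\Phi_I\}.$$
When $I=\emptyset$ this is the left descent set of $u$. In that case the next lemma is \cite[Lemma 2.2]{RS14}, with left and right interchanged, and one direction goes back to \cite{OY10}. The relative version is part of \cite[Proposition 4.2]{RS16}. We include the short proof.

\begin{lemma}[\cite{RS14,RS16}]\label{L:descent}
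Let $w\in W^I$ and $I\subseteq J$. Then $J\in\BP^I(w)$ if and only if $\supp(w^J)\cap J\subseteq D_L^I(w_J)$.
\end{lemma}

\begin{proof}
Write $v=w^J$ and $u=w_J$. Suppose that $s\in\supp(v)\cap J$ is not in $D^I_L(u)$. Then $su>u$, and $su\in W_J\cap W^I$ by (R1) and (R2). Since $su\leq w$, the inequality \eqref{E:inequality} is strict.

For the converse, let $\mathcal B$ be the image of $[e,u]$ in $W/W_I$, and let $s\in D_L^I(u)$. If $su<u$, then $[e,u]$ is stable under left multiplication by $s$. Otherwise $su\in uW_I$, and $[e,su]$ is stable under $s$ and has image $\mathcal B$. In both cases $s\mathcal B=\mathcal B$. Now let $y\in[e,w]\cap W^I$. By the subword property, $y_J=ab$ with $a\in W_{\supp(v)\cap J}$ and $b\leq u$. If $\supp(v)\cap J\subseteq D_L^I(u)$, it follows that $y_JW_I\in\mathcal B$. As $y_J\in W^I$, this gives $y_J\leq u$.
\end{proof}

The sets in Lemma \ref{L:descent} are hard to compare for different $J$. We therefore work with the subspace
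\begin{equation}\label{E:span}
E_J(w):=\Span\big(N(w)\setminus\Phi_J\big)=w_J^{-1}V_{\supp(w^J)},
\end{equation}
where the equality follows from (R1), (R2) and (R4). Other links between BP decompositions and linear dependence among inversions appear in \cite{OY10,Sl15}.

\begin{prop}\label{P:span}
Let $w\in W^I$ and $I\subseteq J$. Then $J\in\BP^I(w)$ if and only if
$$E_J(w)\cap(\Phi_J^+\setminus\Phi_I)\subseteq N(w).$$
\end{prop}

\begin{proof}
Write $v=w^J$ and $u=w_J$. If $J\notin\BP^I(w)$, choose $s\in\supp(v)\cap J$ outside $D_L^I(u)$. Then $\beta=u^{-1}\alpha_s$ lies in $E_J(w)$ and in $\Phi_J^+\setminus\Phi_I$. It does not lie in $N(u)=N(w)\cap\Phi_J$.

Conversely, suppose that $\beta\in E_J(w)\cap(\Phi_J^+\setminus\Phi_I)$ is not in $N(w)$. Then $u\beta$ is a positive root in $V_{\supp(v)}\cap V_J$. So $\beta$ is a nonnegative combination of the roots $u^{-1}\alpha_s$ with $s\in\supp(v)\cap J$. Some $\alpha_t$ with $t\notin I$ has positive coefficient in $\beta$, and hence in one of these roots. The corresponding $s$ is not in $D_L^I(u)$, so $J\notin\BP^I(w)$.
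\end{proof}

For example, if $w$ is maximal relative to $I$, then $N(w)=\Phi^+_{\supp(w)}\setminus\Phi_I$. In this case every $J\supseteq I$ belongs to $\BP^I(w)$.

\begin{lemma}\label{L:basic}
Let $w\in W^I$.
\begin{enumerate}
\item If $J\in\BP^I(w)$ and $I\subseteq K\subseteq S$, then $J\cap K\in\BP^I(w_K)$.
\item If $J\in\BP^I(w)$, then $(\supp(w)\cap J)\setminus I\subseteq\supp(w_J)$.
\item Suppose that $\supp(w)$ is the union of separated sets $A$ and $B$. Then $I\cup A\in\BP^I(w)$, with $w_{I\cup A}=w_A$ and $w^{I\cup A}=w_B$. If $A\neq\emptyset$, then $A\not\subseteq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R2) we have $E_{J\cap K}(w_K)\subseteq E_J(w)$, so part (1) follows from Proposition \ref{P:span}.

For part (2), suppose that $s\in(\supp(w)\cap J)\setminus I$ is not in $\supp(w_J)$. Then $s\in\supp(w^J)\cap J$, and $\alpha_s$ has coefficient $1$ in $w_J^{-1}\alpha_s$. This contradicts Lemma \ref{L:descent}.

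In part (3), we have $w=w_Bw_A$ and $N(w)=N(w_A)\sqcup N(w_B)$. This set is disjoint from $\Phi_I$. So $w_{I\cup A}=w_A$, and $A\not\subseteq I$ unless $A$ is empty. Finally, $E_{I\cup A}(w)=V_B$ contains no root of $\Phi_{I\cup A}\setminus\Phi_I$.
\end{proof}

The next lemma is a form of the associativity property in \cite[Lemma 2.3]{RS14} and \cite[Lemma 4.3]{RS16}.

\begin{lemma}\label{L:assoc}
Let $w\in W^I$ and $I\subseteq J\subseteq K$.
\begin{enumerate}
\item If $K\in\BP^I(w)$, then $J\in\BP^I(w)$ if and only if $J\in\BP^I(w_K)$.
\item If $J\in\BP^I(w)$, then $K\in\BP^I(w)$ if and only if $K\in\BP^J(w^J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=xyz$ with $x=w^K$ and $z=w_J$, so that $xy=w^J$ and $yz=w_K$. By \eqref{E:inequality},
$$P^I_w\geq P^K_xP^I_{yz}\geq P^K_xP^J_yP^I_z\qquad\text{and}\qquad P^I_w\geq P^J_{xy}P^I_z\geq P^K_xP^J_yP^I_z.$$
The two chains have the same ends. Hence the conditions $K\in\BP^I(w)$ and $J\in\BP^I(w_K)$ hold together if and only if the conditions $J\in\BP^I(w)$ and $K\in\BP^J(w^J)$ hold together. Also, $J\in\BP^I(w)$ implies $J\in\BP^I(w_K)$ by Lemma \ref{L:basic}(1). Both parts follow.
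\end{proof}

\begin{cor}\label{C:intersection}
If $J,K\in\BP^I(w)$, then $J\cap K\in\BP^I(w)$.
\end{cor}

\begin{proof}
Combine Lemma \ref{L:basic}(1) with Lemma \ref{L:assoc}(1).
\end{proof}

\section{The exchange theorem}\label{S:exchange}

We order $\BP^I(w)$ by inclusion. The following theorem describes how two BP decompositions of one element interact.

\begin{theorem}\label{T:exchange}
Let $w\in W^I$ and $J,K\in\BP^I(w)$. Then $J\cup K\in\BP^I(w)$.

\smallskip

Suppose in addition that $J$ and $K$ are distinct, that both cover $I$ in $\BP^I(w)$, and that $J\cup K=I\cup\supp(w)$. Then one of the following holds:
\begin{enumerate}
\item The sets $\supp(w_J)$ and $\supp(w_K)$ are separated, $w^J=w_K$, and $w^K=w_J$.
\item The set $\supp(w)$ is connected, $|\supp(w)\setminus I|=2$, and $w$ is maximal relative to $I$. The elements $w_J$, $w_K$, $w^J$ and $w^K$ are maximal relative to $I$, $I$, $J$ and $K$ respectively.
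\end{enumerate}
\end{theorem}

We prove Theorem \ref{T:exchange} in Section \ref{S:proof}, and turn first to its consequences.

\subsection*{Proof of Theorems \ref{T:lattice} and \ref{T:unique}}
Theorem \ref{T:lattice} follows from Corollary \ref{C:intersection} and the first assertion of Theorem \ref{T:exchange}.

The members of $\BP^I(w)$ contained in $I\cup\supp(w)$ therefore form a lattice of sets, with least element $I$ and greatest element $I\cup\supp(w)$. By Birkhoff's theorem \cite[Section 3.4]{St12}, there is a partition of $\supp(w)\setminus I$ and a partial order on its parts such that these members are the unions of $I$ with the order ideals. Maximal chains correspond to linear extensions. This proves part (1) of Theorem \ref{T:unique}.

Fix a prime factorization. For $i<j$ we have $v_j\cdots v_{i+1}=(w_{J_j})^{J_i}$, and Lemma \ref{L:basic}(2) gives
\begin{equation}\label{E:block}
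\supp(v_j\cdots v_{i+1})\setminus J_i=J_j\setminus J_i.
\end{equation}
By the two parts of Lemma \ref{L:assoc}, for $J_i\subseteq H\subseteq J_j$ we have
\begin{equation}\label{E:interval}
H\in\BP^I(w)\iff H\in\BP^{J_i}(v_j\cdots v_{i+1}).
\end{equation}

Any two linear extensions of a finite poset are connected by interchanges of neighbouring incomparable elements. Interchanging $C_i$ and $C_{i+1}$ replaces $J=J_i$ by $K=J_{i-1}\cup C_{i+1}$. If $v=v_{i+1}v_i$, it replaces the two factors $v^Jv_J$ by $v^Kv_K$ and leaves the others unchanged. By \eqref{E:block} and \eqref{E:interval}, the second assertion of Theorem \ref{T:exchange} applies to $v$ relative to $J_{i-1}$. Its two cases are the two moves in part (3).

By \eqref{E:block} we have $\supp(v_i)\cap J_{i-1}=\supp(v_i)\setminus C_i$. So whether $v_i$ is maximal depends only on the pair $(v_i,C_i)$. A move of the first kind preserves all these pairs, and a move of the second kind only replaces maximal factors by maximal factors. Thus a non-maximal factor never changes. If $v_i$ is maximal, then every set between $J_{i-1}$ and $J_i$ lies in $\BP^{J_{i-1}}(v_i)$, and hence in $\BP^I(w)$. The chain cannot be refined, so $|C_i|=1$. This proves part (2). \hfill$\Box$

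\subsection{Examples}
In these examples $I=\emptyset$.

\begin{example}
Let $S=\{a,b,c,d\}$, with $m_{ab}=m_{bc}=3$, $m_{cd}=\infty$, and all other pairs commuting. Let $w=abacdc$. By Lemma \ref{L:descent}, the family $\BP(w)$ consists of the sets
$$\emptyset,\qquad\{c\},\qquad\{c,d\},\qquad\{b,c,d\}$$
and their unions with $\{a\}$. There are four prime factorizations:
$$(ab)(cd)(c)(a)=(ab)(cd)(a)(c)=(ab)(a)(cd)(c)=(ba)(b)(cd)(c).$$
The first two equalities are moves of the first kind, and the last is a move of the second kind. The only non-maximal factor is $cd$, and it appears in all four.
\end{example}

\begin{example}
Blocks need not be singletons. Let $S=\{r,s,t\}$ with $m_{rt}=2$ and $m_{rs},m_{st}\geq3$, and let $w=srts$. Then $\BP(w)=\{\emptyset,\{s\},S\}$. The only prime factorization is $(srt)(s)$, with blocks $\{s\}$ and $\{r,t\}$.
\end{example}

\begin{example}
Every finite distributive lattice is isomorphic to some $\BP(w)$. Given a partial order on $S$, set $m_{st}=3$ for distinct comparable elements and $m_{st}=2$ for incomparable ones. Let $w$ be the product of all the generators, with larger elements to the left of smaller ones. The reduced words of $w$ are the linear extensions, read from right to left. Since $\supp(w^J)$ and $\supp(w_J)$ are disjoint, Lemma \ref{L:descent} shows that $J\in\BP(w)$ if and only if $\supp(w_J)=J$. This holds exactly when $J$ is an order ideal.
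\end{example}

\subsection{Fibre bundles and computation of the lattice}
Suppose that $W$ is the Weyl group of a Kac--Moody group, and let $w\in W^I$. By a \emph{tower} on $X^I(w)$ we mean a sequence of projections
$$X^I(w)=X^{J_0}(w^{J_0})\to X^{J_1}(w^{J_1})\to\cdots\to X^{J_m}(w^{J_m})=\mathrm{pt},$$
where $I=J_0\subsetneq\cdots\subsetneq J_m=I\cup\supp(w)$ and the $i$th map is Zariski-locally trivial with fibre $X^{J_{i-1}}((w_{J_i})^{J_{i-1}})$. A \emph{generalized Grassmannian} is the quotient of a finite-dimensional simple group by a maximal parabolic subgroup.

\begin{cor}\label{C:towers}
Any two unrefinable towers on $X^I(w)$ have the same length. Their fibres which are not isomorphic to generalized Grassmannians agree up to order and isomorphism. If some tower has $|J_i\setminus J_{i-1}|=1$ for all $i$, then every tower can be refined to one with this property.
\end{cor}

\begin{proof}
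By \cite[Theorem 3.3]{RS16} and Lemma \ref{L:assoc}(2), towers correspond to chains in $\BP^I(w)$, and unrefinable towers to prime factorizations. The fibre $X^{J_{i-1}}(v_i)$ is a Schubert variety for the Levi subgroup with simple reflections $\supp(v_i)$, relative to $\supp(v_i)\setminus C_i$. So it is determined up to isomorphism by $(v_i,C_i)$. If $v_i$ is maximal, then $|C_i|=1$ and the fibre is a generalized Grassmannian. Now apply Theorem \ref{T:unique}.
\end{proof}

We return to arbitrary $W$. The lattice $\BP^I(w)$ can be exponentially large, but few tests are needed to find it.

\begin{cor}\label{C:algorithm}
The lattice $\BP^I(w)$ can be determined with $O(|S|^3)$ applications of Lemma \ref{L:descent} to elements of the form $w_H$.
\end{cor}

\begin{proof}
By Theorem \ref{T:lattice}, each $K\supseteq I$ lies in a smallest member $\overline K$ of $\BP^I(w)$. Moreover, $J\supseteq I$ is a member if and only if it contains $\overline{I\cup\{s\}}$ for every $s\in J$. So it is enough to find $\overline K$ with $O(|S|^2)$ tests.

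Suppose that $K\notin\BP^I(w)$, and consider the sets $H\supseteq K$ with $K\notin\BP^I(w_H)$. This family contains $S$ but not $K$, and it is closed under supersets by Lemma \ref{L:basic}(1). We can therefore find a minimal member $H$ by trying to delete each generator once.

We claim that $H\subseteq\overline K$. Put $H_0=H\cap\overline K$, so that $H_0\in\BP^I(w_H)$ by Lemma \ref{L:basic}(1). If $H_0\neq H$, then $K\in\BP^I(w_{H_0})$ by minimality. Lemma \ref{L:assoc}(1) then gives $K\in\BP^I(w_H)$, a contradiction. Hence $K\subsetneq H\subseteq\overline K$. Replacing $K$ by $H$ and repeating, we reach $\overline K$ in at most $|S|$ rounds.
\end{proof}

\section{Root patterns in infinite Coxeter groups}\label{S:patterns}

In this section $I=\emptyset$. The proof of Theorem \ref{T:lattice} for finite Weyl groups in \cite{GG25} rests on the following patterns. A \emph{$J$-star} consists of a root $\beta\in\Phi_J^+$, roots $\gamma_1,\ldots,\gamma_k\in\Phi^+\setminus\Phi_J$, and positive integers $c_1,\ldots,c_k$, such that $\beta+\sum_{i\in T}c_i\gamma_i$ is a root for every $T\subseteq\{1,\ldots,k\}$. An element $w$ \emph{contains} the star if $\beta\notin N(w)$ and $\beta+\sum_{i=1}^kc_i\gamma_i\in N(w)$. For a finite Weyl group with its crystallographic root system, $J\in\BP(w)$ if and only if $w$ contains no $J$-star \cite[Theorem 1.1]{GG25}. This criterion does not extend to the root systems of infinite Coxeter groups.

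\begin{prop}\label{P:nostar}
Let $S=\{r,s,t\}$ with $m_{rs}=m_{rt}=m_{st}=3$, let $w=rst$, and let $J=\{r\}$. Then $J\notin\BP(w)$, but $w$ contains no $J$-star.
\end{prop}

\begin{proof}
We have $N(w)=\{\alpha_t,\ \alpha_s+\alpha_t,\ \alpha_r+\alpha_s+2\alpha_t\}$. Thus $w_J=e$, and $J\notin\BP(w)$ by Lemma \ref{L:basic}(2). A star contained in $w$ would have $\beta=\alpha_r$ and $\sum c_i\gamma_i=\alpha_s+2\alpha_t$. For $i\neq j$, the four roots
$$\beta,\qquad\beta+c_i\gamma_i,\qquad\beta+c_j\gamma_j,\qquad\beta+c_i\gamma_i+c_j\gamma_j$$
have the same norm, which forces $(\gamma_i,\gamma_j)=0$. No two roots of $\Phi_{\{s,t\}}$ are orthogonal, so $k=1$. But $\alpha_s+2\alpha_t$ is not a multiple of a root.
\end{proof}

The criterion is repaired by keeping only the initial partial sums. Define a \emph{$J$-chain} of length $k$ to be a sequence of positive roots $\beta_0,\ldots,\beta_k$ such that $\beta_0\in\Phi_J$ and each $\beta_i-\beta_{i-1}$ is a positive real multiple of a root in $\Phi^+\setminus\Phi_J$. We say that $w$ contains the chain if $\beta_0\notin N(w)$ and $\beta_k\in N(w)$.

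\begin{prop}\label{P:chain}
In any Coxeter group, $J\in\BP(w)$ if and only if $w$ contains no $J$-chain.
\end{prop}

\begin{proof}
Write $v=w^J$ and $u=w_J$. Suppose that $w$ contains a chain. We argue as in \cite{GG25}. Since $k\geq1$, we have $\beta_k\notin\Phi_J$, so $u\beta_k\in V_{\supp(v)}$. By (R3), the root $u\beta_k$ is the sum of the positive root $u\beta_0$ and a positive combination of positive roots. So $\beta_0\in E_J(w)$ by (R5), and $J\notin\BP(w)$ by Proposition \ref{P:span}.

Conversely, suppose that $s\in\supp(v)\cap J$ is not a left descent of $u$. Write $v$ as a reduced product $xsy$ with $s\notin\supp(y)$. Equation \eqref{E:telescope} gives a sequence of roots from $\alpha_s$ to $y^{-1}\alpha_s\in N(v)$. Its differences are nonnegative multiples of roots in $N(y)\subseteq\Phi^+\setminus\Phi_J$. Deleting repetitions and applying $u^{-1}$ gives a $J$-chain contained in $w$.
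\end{proof}

Stars in finite Weyl groups have $k\leq3$ \cite{GG25}, but chains of bounded length do not suffice for all Coxeter groups. Let $t_1,\ldots,t_k$ be commuting generators adjacent to $s$, and take $w=st_1\cdots t_k$ and $J=\{s\}$. Then $J\notin\BP(w)$. A chain contained in $w$ runs from $\alpha_s$ to $t_k\cdots t_1\alpha_s$, and each step adds a multiple of a single $\alpha_{t_i}$. So its length is at least $k$.

\section{Full sets and reduction along a BP decomposition}\label{S:reduction}

We begin with two facts about roots. The finiteness statement in the first is well known; see \cite{De82}.

\begin{lemma}\label{L:spanning}
Let $C\subseteq S$ be connected, and suppose that $C\not\subseteq H$. Then $\Phi_C^+\setminus\Phi_H$ spans $V_C$. If this set of roots is finite, then $W_C$ is finite.
\end{lemma}

\begin{proof}
Fix $c\in C\setminus H$. For any other $a\in C$, choose a path $c=a_0,a_1,\ldots,a_k=a$ in $C$ with distinct vertices. The roots $\beta_j=a_j\cdots a_1\alpha_c$ lie in $\Phi_C^+\setminus\Phi_H$. By induction on $j$, the difference $\beta_j-\beta_{j-1}$ is a positive multiple of $\alpha_{a_j}$. Thus $\alpha_c$ and $\alpha_a$ lie in the span.

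The group $W_{C\cap H}$ acts faithfully on $V_C$ and permutes the spanning set $\Phi_C^+\setminus\Phi_H$. If that set is finite, then so is $W_{C\cap H}$. Hence $\Phi_C$ is finite, and so is $W_C$.
\end{proof}

\begin{lemma}\label{L:separated}
Let $d\in W$, and let $C\subseteq S$ be connected with $C\not\subseteq\supp(d)$. If $d\alpha_c$ is a simple root for every $c\in C$, then $C$ and $\supp(d)$ are separated.
\end{lemma}

\begin{proof}
Let $c\in C\setminus\supp(d)$. The simple root $d\alpha_c$ involves $\alpha_c$, so it equals $\alpha_c$. By \eqref{E:telescope} with $y=d^{-1}$, the generator $c$ is adjacent to no element of $\supp(d)$. In particular, the nonempty set $C\setminus\supp(d)$ is separated from $C\cap\supp(d)$. Since $C$ is connected, the latter set is empty.
\end{proof}

\begin{lemma}\label{L:maximal}
Let $w\in W^I$, and suppose that $\Phi^+_{\supp(w)}\setminus\Phi_I\subseteq N(w)$. Then $w$ is maximal relative to $I$. For every $J\supseteq I$, the elements $w_J$ and $w^J$ are maximal relative to $I$ and $J$ respectively.
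\end{lemma}

\begin{proof}
Put $A=\supp(w)$. No component of $A$ lies in $I$, by Lemma \ref{L:basic}(3). So $W_A$ is finite by Lemma \ref{L:spanning}. The set $N(w)=\Phi_A^+\setminus\Phi_I$ is the inversion set of the longest element of $W_A\cap W^I$, which proves the first assertion. By (R1)--(R3), we have $N(w_J)=\Phi_{A\cap J}^+\setminus\Phi_I$ and $N(w^J)=\Phi_A^+\setminus\Phi_J$. So the first assertion applies to these elements too.
\end{proof}

Let $w\in W^I$. We call a set $J\supseteq I$ \emph{full} for $w$, relative to $I$, if
$$\Phi_J^+\setminus\Phi_I\subseteq N(w).$$
Full sets belong to $\BP^I(w)$ by Proposition \ref{P:span}. When $I=\emptyset$, they are the sets of right descents of $w$, and the next lemma is immediate.

\begin{lemma}\label{L:full}
If $J$ and $K$ are full for $w\in W^I$, then so is $J\cup K$.
\end{lemma}

\begin{proof}
Put $L=J\cup K$. Let $I_0$ be the union of those components $D$ of $I$ which contain a neighbour of some $p\in L\setminus I$. For such $D$ and $p$, the connected set $D\cup\{p\}$ lies in $J$ or in $K$. So $\Phi^+_{D\cup\{p\}}\setminus\Phi_I\subseteq N(w)$ is finite, and $W_D$ is finite by Lemma \ref{L:spanning}. Hence $W_{I_0}$ has a longest element $z$.

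Put $L_0=I_0\cup(L\setminus I)$. If $s\in I_0$, then $wz\alpha_s$ is negative because $w\in W^I$. If $p\in L\setminus I$, then $z\alpha_p\in\Phi^+_{I\cup\{p\}}\setminus\Phi_I\subseteq N(w)$. Thus $wz$ sends every root of $\Phi_{L_0}^+$ to a negative root. Since $L_0$ is separated from $L\setminus L_0=I\setminus I_0$, we have
$$\Phi_L^+\setminus\Phi_I=\Phi_{L_0}^+\setminus\Phi_{I_0}.$$
This set is permuted by $z$, so it lies in $N(w)$.
\end{proof}

We now describe the inductive step, which turns a given member of $\BP^I(w)$ into a full set. Let $w\in W^I$ and $J\in\BP^I(w)$. Put $A=\supp(w^J)$, and write
$$w=w'd,$$
where $w'\in W_A$ and $d$ is the shortest element of $W_Aw$. This product is reduced. For $H\subseteq S$, define
$$H'=\{a\in A : d^{-1}\alpha_a\in\Phi_H\}.$$
We regard $w'$ as an element of the Coxeter system $(W_A,A)$, and call it the \emph{reduction of $w$ along $J$}. Up to conjugation by $d$, it is the pattern of $w$ in the subgroup $d^{-1}W_Ad$, in the sense of \cite{BBr03,BP05}.

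Since $d^{-1}\in W^A$, the map $d^{-1}$ is a bijection from $\Phi_A^+$ to $\Phi^+\cap d^{-1}V_A$. For $\beta\in\Phi_A^+$, the identity $w'=wd^{-1}$ and (R5) give
\begin{equation}\label{E:dictionary}
\beta\in N(w')\iff d^{-1}\beta\in N(w),\qquad\beta\in\Phi_{H'}\iff d^{-1}\beta\in\Phi_H.
\end{equation}
In particular $w'\in W^{I'}$, and all statements about $w'$ will be relative to $I'$. The map $H\mapsto H'$ preserves intersections, and $S'=A$. It need not preserve unions, and the essential point of the following lemma is part (4).

\begin{lemma}\label{L:reduction}
With this notation, the following hold for $I\subseteq H\subseteq S$.
\begin{enumerate}
\item We have $d\in W_J\cap W^I$, $\supp(w')=A$, and $E_J(w)=d^{-1}V_A$. If $H\supseteq J$, then $H'=H\cap A$.
\item If $H\in\BP^I(w)$, then $H'\in\BP^{I'}(w')$. The converse holds when $H\supseteq J$.
\item The set $J'$ is full for $w'$. If $H$ is full for $w$, then $H'$ is full for $w'$.
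\item If $K\in\BP^I(w)$, then $(J\cup K)'=J'\cup K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W_Aw=W_Aw_J$, there is a reduced product $w_J=u_0d$ with $u_0\in W_A$. Hence $u_0$ and $d$ lie in $W_J$, and $w'=w^Ju_0$ has support $A$. We have $d\in W^I$ because $N(d)\subseteq N(w)$. By \eqref{E:span},
$$E_J(w)=d^{-1}u_0^{-1}V_A=d^{-1}V_A.$$
If $H\supseteq J$, then $d$ preserves $\Phi_H$, so $H'=H\cap A$. This proves part (1).

By \eqref{E:dictionary}, we have $d^{-1}E_{H'}(w')\subseteq E_H(w)$. If $H\supseteq J$, then $N(w)\setminus\Phi_H$ lies in $E_J(w)=d^{-1}V_A$, so this inclusion is an equality. Part (2) now follows from Proposition \ref{P:span} and \eqref{E:dictionary}.

If $\beta\in\Phi_{J'}^+\setminus\Phi_{I'}$, then $d^{-1}\beta$ lies in $E_J(w)\cap(\Phi_J^+\setminus\Phi_I)$, and hence in $N(w)$. So $J'$ is full. The rest of part (3) follows directly from \eqref{E:dictionary}.

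For part (4), clearly $J'\cup K'\subseteq(J\cup K)'$. By part (1), it remains to show that each $a\in(A\cap K)\setminus J$ lies in $K'$. Lemma \ref{L:basic}(2) gives $a\in\supp(w_K)$. By (R2) and (R4), some $\gamma\in N(w)\cap\Phi_K$ involves $\alpha_a$. As $a\notin J$, we have $\gamma\in E_J(w)$. So $\gamma=d^{-1}\beta$ for some $\beta\in\Phi_A^+$, and $\beta\in\Phi_{K'}$ by \eqref{E:dictionary}. Since $d\in W_J$, the root $\beta$ also involves $\alpha_a$, by (R3). Hence $a\in K'$.
\end{proof}

\section{Proof of Theorem \ref{T:exchange}}\label{S:proof}

The proof has three steps. We first establish closure under unions. We then study two complementary decompositions when one of them comes from a full set. Finally we reduce the general case to that one.

\begin{prop}\label{P:union}
If $w\in W^I$ and $J,K\in\BP^I(w)$, then $J\cup K\in\BP^I(w)$.
\end{prop}

\begin{proof}
We use induction on $\ell(w)$, for all Coxeter systems and all $I$ at once. Let $w=w'd$ give the reduction along $J$. By parts (2) and (4) of Lemma \ref{L:reduction}, the sets $J'$ and $K'$ lie in $\BP^{I'}(w')$, and it suffices to show that $J'\cup K'$ does too. If $d\neq e$, this holds by induction. By symmetry, we are also done if the reduction along $K$ is shorter than $w$.

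Otherwise both reductions equal $w$. For both of them we then have $A=\supp(w)$ and $H'=H\cap A$ for all $H$. Applying Lemma \ref{L:reduction}(3) to each reduction shows that $J'$ and $K'$ are full. By Lemma \ref{L:full}, the set $J'\cup K'$ is full, so it lies in $\BP^{I'}(w')$.
\end{proof}

\begin{lemma}\label{L:onefull}
Let $w\in W^I$, and suppose that $S=\supp(w)$ is connected. Let $J,K\in\BP^I(w)$ satisfy $J\cap K=I$ and $J\cup K=S$. Suppose that $J\neq I$, that $J$ is full, and that $S$ covers $J$ in $\BP^I(w)$. Then $S$ is full.
\end{lemma}

\begin{proof}
Let $w=w'd$ give the reduction along $K$, so that $A=\supp(w^K)$ and $d\in W_K\cap W^I$. By Lemma \ref{L:reduction}, the sets $J'$ and $K'$ are full for $w'$, and their union is $A$. So $A$ is full for $w'$ by Lemma \ref{L:full}. In terms of $w$, this says that
\begin{equation}\label{E:allinversions}
d^{-1}V_A\cap(\Phi^+\setminus\Phi_I)\subseteq N(w).
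\end{equation}
If $d=e$, then $A=\supp(w')=S$ and we are done. Suppose that $d\neq e$. We will find a member of $\BP^I(w)$ strictly between $J$ and $S$.

Choose a component $C$ of $J$ which is not contained in $I$. Then $C\not\subseteq K$. Since $J$ is full, the roots in $\Phi_C^+\setminus\Phi_K$ are inversions of $w$. So Lemma \ref{L:spanning} gives
$$V_C\subseteq E_K(w)=d^{-1}V_A.$$
For $c\in C$, the root $\alpha_c$ is therefore a nonnegative combination of the positive roots $d^{-1}\alpha_a$ with $a\in A$. By (R5) it equals one of them, so $d\alpha_c$ is simple. As $\supp(d)\subseteq K$, Lemma \ref{L:separated} shows that $C$ and $\supp(d)$ are separated.

Since $S$ is connected and $C\neq S$, some $t\notin C$ is adjacent to an element of $C$. Then $t\notin J$ and $t\notin\supp(d)$. Put $H=S\setminus\{t\}$. A right descent of $d$ lies in $K\setminus I=S\setminus J$ and differs from $t$, so $J\subsetneq H\subsetneq S$. Now
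$$N(w)=N(d)\sqcup d^{-1}N(w')\qquad\text{and}\qquad N(d)\subseteq\Phi_H.$$
Hence $E_H(w)\subseteq d^{-1}V_A$. By \eqref{E:allinversions} and Proposition \ref{P:span}, we get $H\in\BP^I(w)$. This contradicts the assumption that $S$ covers $J$.
\end{proof}

For the rest of the section, assume the additional hypotheses of Theorem \ref{T:exchange}. Replacing $W$ by $W_{\supp(w)}$, and each subset of $S$ by its intersection with $\supp(w)$, we may assume that $S=\supp(w)=J\cup K$. Corollary \ref{C:intersection} gives $J\cap K=I$. It also shows that any $H\in\BP^I(w)$ has $H\cap J\in\{I,J\}$ and $H\cap K\in\{I,K\}$. Therefore
\begin{equation}\label{E:four}
\BP^I(w)=\{I,J,K,S\},
\end{equation}
and these four sets are distinct.

\begin{lemma}\label{L:connected}
If $S$ is connected, then $S$ is full for $w$.
\end{lemma}

\begin{proof}
Let $w=w'd$ give the reduction along $J$, with $A=\supp(w^J)$. We check the hypotheses of Lemma \ref{L:onefull} for $w'$ and the sets $I',J',K'\subseteq A$.

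By \eqref{E:four} and Lemma \ref{L:assoc}(2), we have $\BP^J(w^J)=\{J,S\}$. So $A=\supp(w')$ is connected, by Lemma \ref{L:basic}(3) applied to $w^J$. We have $J'\cap K'=I'$, and Lemma \ref{L:reduction} shows that $J'\cup K'=A$ and that $J'$ is full. Since $S\setminus J\subseteq A$, the map $H\mapsto H\cap A$ is a bijection from the sets between $J$ and $S$ to the sets between $J'$ and $A$. So $A$ covers $J'$ in $\BP^{I'}(w')$, by Lemma \ref{L:reduction}(2).

It remains to see that $J'\neq I'$, or equivalently that $K'\neq A$. Here we use the standard argument for Kilmoyer's theorem on parabolic double cosets; see \cite[Section 2.1]{GP00}. Since $N(d)\subseteq\Phi_J\setminus\Phi_I$, the roots $d\alpha_k$ with $k\in K$ are positive. If $K'=A$, then each $\alpha_a$ with $a\in A$ is a nonnegative combination of these roots. By (R5), the root $d^{-1}\alpha_a$ is then simple. Also $A\not\subseteq\supp(d)$, because $\supp(d)\subseteq J$. Lemma \ref{L:separated}, applied to $d^{-1}$, shows that $A$ and $\supp(d)$ are separated. Their union is the connected set $S$, so $d=e$ and $A=S$. But then $K=K'=S$, a contradiction.

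Lemma \ref{L:onefull} now shows that $A$ is full for $w'$. Thus the roots in $\Phi_A^+\setminus\Phi_{K'}$ are inversions of $w'$, and they span $V_A$ by Lemma \ref{L:spanning}. By \eqref{E:dictionary},
$$E_J(w)=d^{-1}V_A\subseteq E_K(w).$$
The hypotheses are symmetric in $J$ and $K$, so $E_J(w)=E_K(w)$. No inversion of $w$ lies in $\Phi_J\cap\Phi_K=\Phi_I$, so (R4) gives
$$V=E_J(w)+E_K(w)=d^{-1}V_A.$$
Hence $A=S$ and $d=e$. It follows that $w'=w$ and $I'=I$, so $S$ is full for $w$.
\end{proof}

We can now finish the proof of Theorem \ref{T:exchange}. Its first assertion is Proposition \ref{P:union}. For the second, suppose first that $S$ is the union of nonempty separated sets $A$ and $B$. By Lemma \ref{L:basic}(3), the sets $I\cup A$ and $I\cup B$ are distinct members of $\BP^I(w)$, and neither is $I$ or $S$. By \eqref{E:four} we may assume that they are $J$ and $K$ respectively. The same lemma gives $w_J=w_A=w^K$ and $w_K=w_B=w^J$, which is case (1).

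If $S$ is connected, then $S$ is full by Lemma \ref{L:connected}. Every set containing $I$ then lies in $\BP^I(w)$, so $|S\setminus I|=2$ by \eqref{E:four}. The maximality statements in case (2) follow from Lemma \ref{L:maximal}. \hfill$\Box$

\end{document}
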